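\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cI}{\mathcal I}
\newcommand{\LL}{\overline{\mathbb L}}
\newcommand{\am}{\,\widehat{\amalg}\,}
\newcommand{\ot}{\,\widehat{\otimes}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}\par\vspace{1mm}}
\newcommand{\pf}{\par\vspace{2mm}\noindent{\sl proof.}\ }
\newcommand{\fin}{\hfill$\square$\par\vspace{2mm}}

\title{Inert Attachments of a Single Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A map $g:S^{n+1}\to X$ into a connected space, $n\geq 0$, determines an inclusion
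$$X\longrightarrow Y=X\cup_gD^{n+2}.$$
One calls $g$ \emph{rationally inert} when the induced map $\pi_*(X_\Q)\to\pi_*(Y_\Q)$ between the homotopy groups of the Sullivan completions is onto. This depends only on the class $r\in (L_X)_n$ of $g$ in the homotopy Lie algebra of $X$.

F\'elix and Halperin \cite[\S 23.2]{FH} prove that if $X$ is a wedge of \emph{odd} spheres, circles included, then $g$ is rationally inert as soon as $r\neq0$. The Hopf map $S^3\to S^2$ shows that even spheres behave differently. The purpose of this article is to determine exactly what happens for an arbitrary wedge of spheres. The answer involves the completed enveloping algebra $\overline{UL}$, which acts in $L$ by the adjoint representation.

\head{Definition.} An element $r$ of a complete enriched Lie algebra $L$ is \emph{essentially a square} if
$$r=\theta\cdot[u,u],$$
where $u\in L$ has odd degree and $\theta\in\overline{UL}$ is invertible and of degree zero.

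\vspace{2mm}
Let $X$ be any wedge of spheres, and suppose $r\neq 0$. We prove (Theorems \ref{t1} and \ref{t3}):
\begin{enumerate}
\item[$\bullet$] \emph{The map $g$ is rationally inert if and only if $r$ is not essentially a square.} In particular it is rationally inert whenever the dimension of the cell is not divisible by $4$.
\item[$\bullet$] \emph{In the exceptional case, $L_Y$ is a split extension of $L_X/(r)$ by an explicit profree Lie algebra.} Thus $L_Y$ is determined in every case.
\end{enumerate}

The theorem of \cite{FH} also extends in a second direction, in which the summands need not be spheres. Let $X=X_1\vee X_2$, where the $(X_i)_\Q$ have no homotopy in even degrees $\leq n+1$. For a $2$-cell this is no restriction. We prove (Theorems \ref{t2} and \ref{t4}):
\begin{enumerate}
\item[$\bullet$] \emph{Unless the ideal $(r)$ has a generator in $L_{X_1}$ or in $L_{X_2}$, the map $g$ is rationally inert and both $L_{X_i}$ inject into $L_Y$.}
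\end{enumerate}

The subject starts with Labute's theorem \cite{La} on Lie algebras with one relation. Its topological form, for simply connected wedges of odd spheres, is due to Halperin and Lemaire \cite[Theorem 3.12]{HL}. Wedges of circles are treated in \cite{FH1}, whose abstract omits the necessary parity hypothesis, and again, by Fox calculus, in \cite{Mi}. For a finite simply connected wedge, $r$ is homogeneous for a positive gradation, and the problem then falls within the scope of Dicks's study \cite{Di} of associative algebras with one homogeneous relation.

The main difficulty arises when circles and even spheres are both present, so that $r$ is an infinite series. The method of \cite{FH} is to pass to the shortest brackets in $r$, and these no longer decide the question: in \S 5 we give two attachments to $S^1\vee S^2$ with proportional shortest terms, only one of which is inert. The same difficulty occurs in Serre's question, as corrected by Gildenhuys \cite{Gi}: can a one-relator pro-$p$ group of cohomological dimension $>2$ always be defined by a $p$-th power? That question is still listed as open in \cite{Mi}. Theorem \ref{t1} answers its analogue for complete graded Lie algebras over $\Q$, with odd squares in the role of $p$-th powers. We make no claim about pro-$p$ groups.

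The tools for Theorem \ref{t1} are classical. They are Lyndon words, the composition lemma of Shirshov and Bergman (\cite{Be}; \cite{GH} for series), and Anick's observation \cite{An} that a relator whose initial word has no self-overlap is inert. What is new is the treatment in \S 3 of a relator whose initial word is a square. Theorem \ref{t2} is a rational counterpart of the results of Brodskii, Howie and Short on one-relator products of locally indicable groups (\cite{Ho1}, \cite{Ho2}; see \cite{RW} for a Freiheitssatz in free pro-$p$ products). Its proof rests on the absence of zero divisors, an idea used in \cite{La}, \cite{Le} and \cite{Mi}.

\head{Conventions}
\begin{enumerate}
\item[$\bullet$] The ground field is $\Q$, and elements of graded spaces are homogeneous.
\item[$\bullet$] We use the terminology of \cite{FH}. A \emph{complete enriched Lie algebra} is an inverse limit of finite dimensional nilpotent graded Lie algebras in degrees $\geq0$. Its closed lower central series is $L^{(k)}$, and $\widehat\amalg$ is the coproduct. The \emph{profree} Lie algebra $\LL_T$ is the completed free graded Lie algebra on $T$.
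\item[$\bullet$] Complete vector spaces are, in each degree, products of copies of $\Q$. They are linearly compact, so continuous linear maps have closed images.
\item[$\bullet$] Ideals, submodules and products of ideals are closed. Tensor products, free modules and $\Tor$ are taken in the completed sense of \cite{Br}.
\end{enumerate}

\tableofcontents

\part{Relation modules and words}

\section{Inert elements}

\emph{In this section $L$ is a complete enriched Lie algebra, $A=\overline{UL}$, and $\m$ is the augmentation ideal of $A$.}

\subsection{Completed enveloping algebras}

We use the following standard forms of the Poincar\'e--Birkhoff--Witt theorem (cf.\ \cite[Appendices A and B]{Q}). They pass from finite dimensional nilpotent Lie algebras to their inverse limits.
\begin{enumerate}
\item[(P1)] Suppose $\dim L/L^{(2)}<\infty$. For each $k$ choose elements representing a basis of $L^{(k)}/L^{(k+1)}$, give them weight $k$, and order their union. The ordered monomials with no repeated odd factor are a topological basis of $A$, and those of weight $\geq k$ are a topological basis of $\m^k$. In particular $\operatorname{gr}A=U(\operatorname{gr}L)$.
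\item[(P2)] If $E\subset L$ is a closed sub Lie algebra, then $A$ is free as a left and as a right $\overline{UE}$-module.
\item[(P3)] $L$ is the space of primitive elements of $A$. Symmetrization provides a continuous projection $\pi:A\to L$, which is natural in $L$ and commutes with the continuous derivations of $L$.
\end{enumerate}

\subsection{The relation module}

Let $I\subset L$ be an ideal. Denote by $\cI$ the ideal it generates in $A$, and set
$$R=A/\cI=\overline{U(L/I)}.$$
By (P2), the homology $H_p(I)=\Tor_p^{\overline{UI}}(\Q,\Q)$ is the left $R$-module $\Tor^A_p(R,\Q)$. In particular,
\begin{equation}\label{e1}
H_1(I)=I/I^{(2)}=\cI/\cI\m ,
\end{equation}
and the adjoint action corresponds to left multiplication. The Lie algebra $I$ is profree if and only if $H_2(I)=0$, and this always holds when $L$ is profree \cite[Theorem 1, Lemma 6.2 and Proposition 6.2]{FH}.

\head{Definition.} An element $r\in L$ is \emph{inert} if $L\to H(L\am\LL_{\Q y},\partial)$ is onto, where $\partial L=0$ and $\partial y=r$.

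\vspace{2mm}
The following criterion is \cite[Theorem 8]{FH}, which extends \cite[Theorem 3.3]{HL}.

\begin{Prop}\label{crit}
Let $I$ be the ideal generated by $r\neq0$. Then $r$ is inert if and only if $I$ is profree and $H_1(I)$ is the free $R$-module on the class of $r$.
\end{Prop}

Note that $I=A\cdot r$, so that $r$ always generates $H_1(I)$. Since $R$ is local, two generators of this module differ by a unit. Freeness may therefore be tested on any generator, and inertness depends only on $I$.

\section{Initial words}

\emph{In this section $L=\LL_T$ is profree.} Write $T=\prod_{j\in J}\Q x_j$ and well-order the set $J$, which may be infinite. Then $A$ is the algebra of formal series in the words on the letters $x_j$. A word has a degree and a length, and $f^{[k]}$ will denote the component of length $k$ of $f\in A$. A word \emph{contains} $b$ if it has the form $pbq$.

Write $a<b$ if $a$ is shorter than $b$, or has the same length and is lexicographically smaller. This is a well-ordering, and $a<b$ implies $paq<pbq$.

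\head{Definition.} The \emph{initial word}, $\ini f$, of a non-zero $f\in A$ is the least word occurring in $f$. If its coefficient is $1$, then $f$ is \emph{monic}. A family in $A$ is \emph{summable} if each word occurs in only finitely many of its members.

\vspace{2mm}
Evidently $\ini(ff')=\ini f\,\ini f'$.

\begin{lem}\label{tri}
Let $(E_a)$ be a summable family of monic elements, indexed by the words, with $\ini E_a=a$. Then each $f\in A$ is uniquely a series $\sum t_aE_a$. If $f\ne0$, then $\ini f$ is the least $a$ with $t_a\neq0$.
\end{lem}

\pf The coefficient of $b$ in $\sum t_aE_a$ is $t_b$ plus a finite linear combination of the $t_a$ with $a<b$. Solve by transfinite recursion. \fin

\subsection{Resolved words}

Fix finitely many monic elements $f_i\in\m$, with initial words $m_i$, and let $\cI$ be the ideal they generate. The elements $pf_iq$, for words $p$ and $q$, are the \emph{elementary multiples}. They form a summable family, and $\cI$ is the set of series in this family. Denote by $\cI_{\geq a}$ and $\cI_{>a}$ the sets of series in the elementary multiples whose initial words are respectively $\geq a$ and $>a$.

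\head{Definition.} A word $a$ is \emph{reducible} if it contains some $m_i$. It is an \emph{overlap} if it is the union of two distinct, intersecting occurrences of words $m_i$, $m_j$. It is \emph{resolved} if any two elementary multiples with initial word $a$ are congruent modulo $\cI_{>a}$.

\vspace{2mm}
We need the composition lemma for arbitrary $J$, and so we include its proof.

\begin{lem}\label{comp}
\begin{enumerate}
\item[(i)] A word is resolved if the overlaps it contains are resolved.
\item[(ii)] Suppose $0\neq f\in\cI$, and that every word $\leq\ini f$ is resolved. Then $\ini f$ is reducible and $f\in\cI_{\geq\ini f}$.
\item[(iii)] Suppose every word is resolved. Then the initial word of a non-zero element of $\cI\m$ has a reducible proper prefix.
\end{enumerate}
\end{lem}

\pf (i) Since $p\,\cI_{>a}\,q\subset\cI_{>paq}$, only disjoint occurrences remain to be considered. For these we have
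$$f_i\,b\,m_j-m_i\,b\,f_j=(f_i-m_i)\,b\,f_j-f_i\,b\,(f_j-m_j)\in\cI_{>m_ibm_j}.$$

(ii) Let $a$ be the least word such that $f\notin\cI_{>a}$, so that $a\leq\ini f$. For $b<a$, the coefficient families which exhibit $f$ as an element of $\cI_{>b}$ form a non-empty closed affine subspace of a product of copies of $\Q$. These subspaces form a chain, and by linear compactness they have a common point. Thus $f\in\cI_{\geq a}$. Because $a$ is resolved, $f\equiv t\,pf_iq$ modulo $\cI_{>a}$, where $pm_iq=a$ and $t\neq0$. Hence $\ini f=a$.

(iii) An element of $\cI\m$ has the form $\sum_j h_jx_j$ with $h_j\in\cI$. Its initial word is one of the words $(\ini h_j)x_j$, and (ii) applies to $h_j$. \fin

\subsection{Lyndon words}

A non-empty word is a \emph{Lyndon word} if it is strictly smaller than each of its proper cyclic rotations. We use three classical facts (\cite[Chap.\ 5]{Re}, and \cite[Chap.\ 2]{BMPZ} for the graded case).
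\begin{enumerate}
\item[(L1)] No non-empty proper prefix of a Lyndon word $\ell$ is a suffix of $\ell$. Hence distinct occurrences of $\ell$ in a word are disjoint, and the only words commuting with $\ell$ are its powers.
\item[(L2)] Each word is uniquely a product of Lyndon words which are non-increasing in dictionary order.
\item[(L3)] The initial words of the non-zero elements of $L$ are the Lyndon words and the squares of the Lyndon words of odd degree.
\end{enumerate}
Assertion (L3) is usually stated for Lie polynomials in finitely many letters. The general case follows on taking the shortest component and setting to zero the letters absent from the initial word.

The next Lemma is the version for series of a result of Lalonde and Ram \cite{LR}.

\begin{lem}\label{lyn}
Suppose $J$ is finite and $\cI$ is generated by an ideal $I\subset L$. Then the initial word of any non-zero $f\in\cI$ contains the initial word of an element of $I$.
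\end{lem}

\pf For each word $\sigma$ as in (L3) choose a monic $Q_\sigma\in L$ with $\ini Q_\sigma=\sigma$. Choose it in $I$ when this is possible, and in that case call it \emph{special}. Only finitely many words precede a given word. Hence, subtracting initial terms one at a time, we see that the $Q_\sigma$ are a topological basis of $L$ and that the special ones are a topological basis of $I$. It follows that the non-special $Q_\sigma$ with $\sigma$ of length $k$ represent a basis of $(L/I)^{(k)}/(L/I)^{(k+1)}$.

Arrange the $Q_\ell$ in decreasing dictionary order, with $Q_{\ell\ell}$ just before $Q_\ell$ when $\ell$ is odd. By (L2), each word $a$ is the initial word of exactly one ordered monomial $E_a$ in the $Q_\sigma$. Write $f=\sum t_aE_a$. The monomials with a special factor lie in $\cI$, while by (P1) the others map to a topological basis of $R$. Therefore $t_a=0$ unless $E_a$ has a special factor. Apply this to $a=\ini f$. \fin

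\part{Lie algebras with one relation}

\section{Characterization of inert elements in a profree Lie algebra}

\emph{In this section $r$ is a non-zero element of an arbitrary profree Lie algebra $L=\LL_T$, and $I\subset L$ and $\cI\subset A$ are the ideals it generates.}

\begin{Theorem}\label{t1}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $r$ is not inert.
\item[(ii)] $r$ is essentially a square: $r=\theta\cdot[u,u]$.
\item[(iii)] $L/I$ contains a non-zero element $u$ of odd degree with $[u,u]=0$.
\end{enumerate}
When they hold there is a split exact sequence of Lie algebras
$$0\to\LL_Z\to H(L\am\LL_{\Q y},\partial)\to L/I\to0 .$$
Here, with $u$ as in (ii), the $R$-module $\LL_Z/\LL_Z^{(2)}$ is a copy of $R/Ru$ generated in degree $3\deg u+1$.
\end{Theorem}

\head{Corollary.} If $\deg r\not\equiv2\pmod 4$, or if $T=T_{even}$, then $r$ is inert.

\vspace{3mm}
We may suppose that $r$ is monic. By (L3), $\ini r$ is a Lyndon word or the square of one. The first case is easy, and is left to \S 3.4. \emph{In \S\S 3.1--3.3 we assume that
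$$\ini r=\ell\ell,$$
where $\ell$ is a Lyndon word of odd degree $d$ and of length $e$.}

\subsection{Completing the square}

Let $v>\ell\ell$ be a word of degree $2d$. It is not a power of $\ell$, and so $\ell v\neq v\ell$. Set
$$m(v)=\min(\ell v,v\ell),$$
and note that $m(v)>\ell\ell\ell$.

\begin{Prop}\label{nf}
The ideal $\cI$ has a generator
$$f=u^2+s,\qquad f-r\in\m\cI+\cI\m,$$
in which $u\in A$ is monic with $\ini u=\ell$, and each word $v$ occurring in $s$ satisfies: $v>\ell\ell$, and $m(v)$ does not contain $\ell\ell$.
\end{Prop}

The elements $f$, $u$ and $s$ are not asserted to lie in $L$.

\pf Divide the words $v>\ell\ell$ of degree $2d$ into three classes.
\begin{enumerate}
\item[(1)] Those which contain $\ell\ell$. For these fix a factorization $v=p_v\ell\ell q_v$. The words $p_v$ and $q_v$ are not both empty.
\item[(2)] Those which do not contain $\ell\ell$, although $m(v)$ does.
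\item[(3)] Those for which $m(v)$ does not contain $\ell\ell$.
\end{enumerate}
Let $v$ be in class (2). If $m(v)=\ell v$, then (L1) gives $v=\ell a_v$ for some word $a_v$, and cancelling $\ell$ from $\ell v<v\ell$ gives $\ell a_v<a_v\ell$. If $m(v)=v\ell$, then in the same way $v=a_v\ell<\ell a_v$. In both cases
$$\deg a_v=d,\qquad a_v>\ell,\qquad v=\min(\ell a_v,a_v\ell).$$

Now introduce an unknown $t_v\in\Q$ for each $v$, and put
$$u=\ell+\sum_{(2)}t_va_v,\qquad s=\sum_{(3)}t_vv .$$
We solve the equation
\begin{equation}\label{e2}
r=\sum_{(1)}t_v\,p_v\,r\,q_v+u^2+s .
\end{equation}
We have
$$u^2=\ell\ell+\sum_{(2)} t_v(\ell a_v+a_v\ell)+\sum_{(2)} t_vt_{v'}\,a_va_{v'}.$$
The elements $p_vrq_v$ and $\ell a_v+a_v\ell$ are monic with initial word $v$. Moreover $a_va_{v'}>a_v\ell\geq v$ and $a_va_{v'}>\ell a_{v'}\geq v'$. Hence the two sides of (\ref{e2}) agree on the words $\leq\ell\ell$. For a word $b>\ell\ell$ of degree $2d$, the coefficient of $b$ on the right is $t_b$ plus a polynomial in finitely many $t_v$ with $v<b$. Transfinite recursion therefore provides a solution.

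Set $f=u^2+s$. Then $f-r\in\m\cI+\cI\m$, and $f$ generates $\cI$ by Nakayama's lemma. \fin

\subsection{The case $s\neq0$}

\begin{Prop}\label{nonzero}
If $s\neq0$ in Proposition \ref{nf}, then $r$ is inert.
\end{Prop}

\pf Let $v=\ini s$, let $c$ be its coefficient in $s$, and let $m=m(v)$. The element
$$w=uf-fu=us-su$$
belongs to $\cI$ and has initial word $m$. We apply \S 2.1 to the two generators of $\cI$ given by $f$ and by the monic scalar multiple of $w$. A word is then reducible if it contains $\ell\ell$ or $m$.

\step{Step One. $m$ is a Lyndon word.}

By (L1), the only overlap of $\ell\ell$ with itself is $\ell\ell\ell$. It is resolved, because $m>\ell\ell\ell$ and
\begin{equation}\label{e3}
\ell f-f\ell=w-(u-\ell)f+f(u-\ell).
\end{equation}
Hence every word shorter than $m$ is resolved. Since $m$ does not contain $\ell\ell$, Lemma \ref{comp}(ii) shows that no word properly contained in $m$ is the initial word of an element of $\cI$.

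If $J$ is finite, Lemma \ref{lyn} now shows that $m$ is itself the initial word of an element of $I$. Its degree, $3d$, is odd, and so it is not a square. By (L3) it is a Lyndon word.

If $J$ is infinite, set to zero the letters absent from $m$. The images of $r$ and $f$ still generate the same ideal, and the images of $u$ and $s$ still have initial words $\ell$ and $v$. Thus the finite case applies.

\step{Step Two. If $m=\ell v$, then every word is resolved.}

We first list the overlaps. By Step One, $m$ does not overlap itself. Next, an occurrence of $\ell$ which meets an occurrence of $m$ lies inside it. Indeed, if it crossed the left end it would meet the initial $\ell$ of $m$. If it crossed the right end, a non-empty prefix of $\ell$ would be both a proper prefix and a suffix of $m$. Both are excluded by (L1).

Suppose then that an occurrence of $\ell\ell$ meets an occurrence of $m$. As $m$ does not contain $\ell\ell$, one $\ell$ lies inside $m$ and the other outside. By (L1), $m$ does not end with $\ell$, and so the overlap is $\ell m=\ell\ell v$. Thus
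\begin{equation}\label{e4}
\mbox{the only overlaps are $\ell\ell\ell$ and $\ell m$.}
\end{equation}

The first is resolved by (\ref{e3}). For the second, substitute $u^2=f-s$ to obtain
$$uw+wu=u^2f-fu^2=fs-sf,$$
that is,
$$\ell w-c\,fv=-(u-\ell)w-wu+f(s-cv)-sf .$$
Since $\ell v<v\ell$ we have $\ell\ell v<\ell v\ell<v\ell\ell$. Hence all four terms on the right are in $\cI_{>\ell\ell v}$. As $w/c$ is monic, $\ell m$ is resolved. Now apply Lemma \ref{comp}(i).

\step{Step Three. If $m=\ell v$, then $\cI/\cI\m$ is the free left $R$-module on $f$.}

Let $\mathcal N$ be the set of irreducible words which do not end with $\ell$. Every other irreducible word has the form $a\ell$ with $a\in\mathcal N$. Apply Lemma \ref{tri} to the following family: $E_a=a$ for $a\in\mathcal N$; $E_{a\ell}=au$ for $a\ell$ irreducible; and $E_b$ an elementary multiple for $b$ reducible. It shows that any $\kappa\in A$ satisfies
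\begin{equation}\label{e5}
\kappa\equiv\kappa_0+\kappa_1u\pmod{\cI},
\end{equation}
where $\kappa_0$ and $\kappa_1$ are series in the words of $\mathcal N$. Since $uf=w+fu$, it follows that
$$\kappa f\equiv\kappa_0f+\kappa_1w\pmod{\cI\m}.$$

Suppose $\kappa\notin\cI$, so that $\kappa_0$ and $\kappa_1$ are not both zero. When they are non-zero, $\kappa_0f$ and $\kappa_1w$ have initial words $a\ell\ell$ and $a'm$ with $a,a'\in\mathcal N$. These words are distinct, because $m$ does not end with $\ell$. One of them is therefore the initial word of the sum.

Neither word has a reducible proper prefix. Indeed, an occurrence of $\ell\ell$ or of $m$ in a proper prefix cannot lie within $a$ or $a'$, and so it meets the final $\ell\ell$ or $m$. By (\ref{e4}), $a$ or $a'$ would then end with $\ell$. Thus $\kappa f\notin\cI\m$ by Lemma \ref{comp}(iii).

\step{Step Four. Conclusion.}

If $m=\ell v$, then $r$ is inert by Step Three, (\ref{e1}) and Proposition \ref{crit}.

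Suppose $m=v\ell$. Steps Two and Three use only property (L1) of $\ell$ and $m$, and the fact that $<$ is a well-ordering compatible with multiplication on both sides. They therefore apply with left and right interchanged, and show that $\cI/\m\cI$ is a free right $R$-module of rank one. The antipode of $A$ is an anti-automorphism preserving $\cI$ and $\m$. Hence $\cI/\cI\m$ is a free left $R$-module of rank one, and again $r$ is inert. \fin

\subsection{The case $s=0$}

We begin with an observation about the single generator $u^2$, for any monic $u\in A$ with $\ini u=\ell$:
\begin{equation}\label{e6}
\mbox{with respect to $u^2$, every word is resolved.}
\end{equation}
In fact the only overlap is $\ell\ell\ell$, and (\ref{e3}) holds with $f=u^2$ and $w=0$.

\begin{Prop}\label{zero}
If $s=0$ in Proposition \ref{nf}, then $r$ is essentially a square.
\end{Prop}

\pf Here $\cI$ is generated by $u^2$, and we have to replace $u$ by an element of $L$. Set $\bar u=u^{[e]}$. Since $f-r$ involves only words of length $>2e$, we have
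$$\bar u^2=r^{[2e]}\in L .$$
Let $\cI_0$ be the ideal of $A$ generated by $\bar u^2$. It is graded by length. By (\ref{e6}) and Lemma \ref{comp}(ii), an element of $\cI\cap\m^k$ is a series in those $pu^2q$ which lie in $\m^k$. Therefore
\begin{equation}\label{e7}
h\in\cI\cap\m^k\ \Longrightarrow\ h^{[k]}\in\cI_0 .
\end{equation}

\step{Step One. $\bar u\in L$.}

Write the coproduct of $\bar u$ as
$$\Delta\bar u=\bar u\otimes1+1\otimes\bar u+\sum_{0<i<e}D_i,$$
where the left factors in $D_i$ have length $i$. Because $\bar u$ is odd and $\bar u^2$ is primitive,
$$(\Delta\bar u)^2=(\bar u\otimes1+1\otimes\bar u)^2.$$
Suppose $i$ is least with $D_i\neq0$. The terms whose left factor has length $i$ give
$$(1\otimes\bar u)D_i+D_i(1\otimes\bar u)=0 .$$
Write $D_i=\sum_a a\otimes h_a$, summed over the words $a$ of length $i$. Then $\bar uh_a=\pm h_a\bar u$. The initial word of a non-zero $h_a$ thus commutes with $\ell$ and has length $e-i$, which contradicts (L1). Hence $\bar u$ is primitive.

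\step{Step Two. In the complex $(A/\cI_0,\operatorname{ad}\bar u)$, each cycle of length $>e$ is a boundary.}

Let $\mathcal W$ be the set of non-empty words which do not contain $\ell\ell$ and which neither begin nor end with $\ell$. By (L1), the words not containing $\ell\ell$ are, without repetition,
$$1,\quad\ell,\quad\mbox{and}\quad a,\ \ell a,\ a\ell,\ \ell a\ell\quad(a\in\mathcal W).$$
By (\ref{e6}) and Lemmas \ref{tri} and \ref{comp}(ii), a topological basis of $A/\cI_0$ is given by
$$1,\quad\bar u,\quad\mbox{and}\quad a,\ \bar ua,\ a\bar u,\ \bar ua\bar u\quad(a\in\mathcal W).$$
For each $a$ the last four elements span a subcomplex. It is acyclic, since $\operatorname{ad}\bar u$ sends $a$ to $\bar ua\pm a\bar u$ and sends $a\bar u$ to $\bar ua\bar u$.

\step{Step Three. There is an element $\tilde u\in L$ with $\tilde u-\bar u\in\m^{e+1}$ and $\tilde u^2\in I$.}

For $k>2e$ we construct $u_k\in L$ and $\varphi_k\in L\cap\m^k$ such that
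$$u_k-\bar u\in\m^{e+1}\qquad\mbox{and}\qquad u_k^2-\varphi_k\in I .$$
Start with $u_{2e+1}=\bar u$ and $\varphi_{2e+1}=\bar u^2-r$.

Suppose $u_k$ and $\varphi_k$ are given. From $[u_k,u_k^2]=0$ we obtain $[u_k,\varphi_k]\in I$, and so $[\bar u,\varphi_k^{[k]}]\in\cI_0$ by (\ref{e7}). By Step Two,
$$\varphi_k^{[k]}=[\bar u,h]+\sum t_{p,q}\,p\,\bar u^2q,$$
where $h$ has degree $d$ and length $k-e$, and each $p\bar u^2q$ has length $k$. Put $\rho=\sum t_{p,q}\,p\,r\,q\in\cI$. Then $\varphi_k-[\bar u,h]-\rho\in\m^{k+1}$.

The projection $\pi$ of (P3) preserves length and commutes with $\operatorname{ad}\bar u$. By naturality it maps $\cI$ into $I$. Hence
$$\varphi_k-[\bar u,\pi h]-\pi\rho\in\m^{k+1},\qquad\pi\rho\in I .$$
Set
$$u_{k+1}=u_k-\pi h\qquad\mbox{and}\qquad\varphi_{k+1}=\varphi_k-\pi\rho-[u_k,\pi h]+\tfrac12[\pi h,\pi h].$$
Then $u_{k+1}^2-\varphi_{k+1}=u_k^2-\varphi_k+\pi\rho\in I$. Moreover $\varphi_{k+1}\in\m^{k+1}$, because $u_k-\bar u\in\m^{e+1}$ and $2(k-e)>k$. This closes the induction. The $u_k$ converge to an element $\tilde u\in L$, and $\tilde u^2\in I$ because $I$ is closed.

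\vspace{2mm}
Finally, since $I=A\cdot r$, we have $\frac12[\tilde u,\tilde u]=\theta'\cdot r$ for some $\theta'\in A$ of degree zero. The components of length $2e$ show that $\theta'$ has constant term $1$. Thus $\theta'$ is invertible, and $r$ is essentially a square. \fin

\subsection{Proof of Theorem \ref{t1}}

(i) $\Rightarrow$ (ii). Suppose first that $m=\ini r$ is a Lyndon word, and apply \S 2.1 to the single generator $r$. There are no overlaps, so every word is resolved. By Lemma \ref{tri}, a non-zero element of $R$ is represented by some $\kappa$ with irreducible initial word $a$. By (L1), $am=\ini(\kappa r)$ has no reducible proper prefix. Hence $\kappa r\notin\cI\m$, and $r$ is inert.

Thus if $r$ is not inert then $\ini r=\ell\ell$. Proposition \ref{nonzero} gives $s=0$, and Proposition \ref{zero} gives (ii).

\vspace{2mm}
(ii) $\Rightarrow$ (iii). Since $\theta$ is invertible, $I$ is generated by $[u,u]$. Every word occurring in an element of $I$ is then longer than $\ini u$, and so $u\notin I$.

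\vspace{2mm}
(iii) $\Rightarrow$ (i). Since $\m/\cI\m=R\ot\, T$, there is an exact sequence
$$0\to H_1(I)\to R\ot\, T\to R\to\Q\to0 .$$
Suppose $r$ were inert. By (P2), this would be a free resolution of $\Q$, of finite length, over the exterior algebra $\Q[u]/(u^2)\subset R$. No such resolution exists.

\vspace{2mm}
It remains to compute the homology when $r=\theta\cdot[u,u]$. We may take $u$ monic, and then $\ell=\ini u$ is a Lyndon word by (L3).

We first show that the annihilator of $u^2$ in $\cI/\cI\m$ is $Ru$. It contains $u$, since $u\,u^2=u^2u$. Conversely, use the single generator $u^2$, and write $\kappa\equiv\kappa_0+\kappa_1u$ as in (\ref{e5}). If $\kappa_0\neq0$, then $\ini(\kappa_0u^2)=a\ell\ell$ has no reducible proper prefix. In that case $\kappa u^2\notin\cI\m$ by (\ref{e6}) and Lemma \ref{comp}(iii). Note also that $Ru\cong R/Ru$, because $R$ is free over $\Q[u]/(u^2)$.

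Now set $y'=\theta^{-1}\cdot y$ and $z=[u,y']$. Then $\partial y'=[u,u]$, and $z$ is a cycle of degree $3\deg u+1$. Let $N$ be the kernel of $L\am\LL_{\Q y}\to L/I$. It is profree, it is generated as an ideal by $r$ and $y$, and it is graded by the number of occurrences of $y$. Therefore
$$N/N^{(2)}=H_1(I)\oplus R\cdot y' .$$
The module $R\cdot y'=R\cdot y$ is free, since the natural map $N/N^{(2)}\to R\ot\,(T\oplus\Q y)$ sends $\kappa\cdot y$ to $\kappa\otimes y$. The induced differential $R\cdot y'\to H_1(I)$ is onto, with kernel $Ru\cdot y'=R\cdot z$.

Choose closed subspaces $Z\subset A\cdot z$ and $C\subset A\cdot y'$ which map isomorphically onto this kernel and onto a closed complement of it. Then $Z\oplus C\oplus\partial C$ is a closed complement of $N^{(2)}$ in $N$. By \cite[Proposition 6.1]{FH}, $N$ is the profree Lie algebra on this space. Since $\partial Z=0$ and $\partial$ is injective in $C$, it follows that $H(N,\partial)=\LL_Z$.

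Finally, $H(L\am\LL_{\Q y},\partial)$ is also graded by the number of occurrences of $y$. Its component in that degree $0$ is $L/I$, and its other components form $H(N,\partial)$. This gives the split exact sequence. \fin

\section{Inert elements in a free product}

\emph{In this section $L=L_1\am L_2$, where $L_1$ and $L_2$ are arbitrary complete enriched Lie algebras.}

\begin{Theorem}\label{t2}
Let $r\neq0$ lie in the closed sub Lie algebra generated by $(L_1)_{even}$ and $(L_2)_{even}$, and let $I\subset L$ be the ideal generated by $r$. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $I\cap L_1=I\cap L_2=0$, and $r$ is inert.
\item[(ii)] $I$ is generated by an element $r'$ of one of the factors $L_i$.
\end{enumerate}
In case (ii), $r$ is inert in $L$ if and only if $r'$ is inert in $L_i$.
\end{Theorem}

For Lie algebras concentrated in degree zero the next Lemma is well known; see, for example, \cite{Mi}.

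\begin{lem}\label{reg}
Let $E$ be a complete enriched Lie algebra, and let $c\neq0$ lie in the closed subalgebra of $\overline{UE}$ generated by $E_{even}$. Then $\kappa c\neq0$ for each non-zero $\kappa\in\overline{UE}$.
\end{lem}

\pf Pass to a finite dimensional nilpotent quotient of $E$ in which $\kappa$ and $c$ both survive, and choose a basis as in (P1). Then $c$ is a series of monomials in the even basis elements, and so its leading form in $U(\operatorname{gr}E)$ is a combination of such monomials.

The top symbol of this form lies in the free graded commutative algebra on $\operatorname{gr}E$. It is a non-zero polynomial in the even variables, and so it is not a zero divisor. Hence the leading forms of $\kappa$ and $c$ have a non-zero product. \fin

\vspace{1mm}\noindent{\sl proof of Theorem \ref{t2}.} Let $A_i=\overline{UL_i}$, with augmentation ideal $\m_i$. Set $I_i=I\cap L_i$ and $R_i=\overline{U(L_i/I_i)}$.

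The algebra $A$ is the completed free product of $A_1$ and $A_2$. It is thus the product of the alternating completed tensor products of $\m_1$ and $\m_2$. Sorting these by their last factor gives $\m=A\m_1\oplus A\m_2$, and we write $h=h_1+h_2$ accordingly. We obtain an exact sequence of left $A$-modules
\begin{equation}\label{e8}
0\to A\to A/A\m_1\oplus A/A\m_2\to\Q\to0,
\end{equation}
in which the first map is $h\mapsto(h,-h)$. By (P2), applied to $L_i\subset L$ and to $L_i/I_i\subset L/I$,
$$\Tor^A_p(R,A/A\m_i)=\Tor_p^{A_i}(R,\Q)=R\ot_{R_i}H_p(I_i).$$
Thus (\ref{e8}) yields an isomorphism
\begin{equation}\label{e9}
\bigoplus_iR\ot_{R_i}H_2(I_i)\cong H_2(I)
\end{equation}
and an exact sequence of left $R$-modules
\begin{equation}\label{e10}
0\to\bigoplus_iR\ot_{R_i}H_1(I_i)\to H_1(I)\stackrel{\delta}{\longrightarrow}R .
\end{equation}

The map $h\mapsto(h,0)$ sends the sequence $0\to\m\to A\to\Q\to0$ to (\ref{e8}), and on the left hand terms it is $h\mapsto h_2$. Hence $\delta(r)$ is, up to sign, the image of $r_2$ in $R$. Now $h\mapsto h_2$ is continuous, and sends each product of elements of $L_1$ and $L_2$ either to itself or to zero. By the hypothesis on $r$, it follows that $\delta(r)$ lies in the closed subalgebra generated by $(L/I)_{even}$.

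\vspace{2mm}
Suppose $\delta(r)\neq0$. By Lemma \ref{reg}, the composite of the surjection $R\to H_1(I)$, $\kappa\mapsto\kappa\cdot r$, with $\delta$ is injective. Therefore $H_1(I)$ is free on $r$, and $\delta$ is injective. Since $R$ is free over $R_i$, (\ref{e10}) gives $H_1(I_i)=0$, and so $I_i=0$. Now (\ref{e9}) gives $H_2(I)=0$. Thus $I$ is profree, and (i) follows from Proposition \ref{crit}.

\vspace{2mm}
Suppose $\delta(r)=0$. Then $\delta=0$, and by (\ref{e10}) the images of $I_1$ and $I_2$ generate $H_1(I)$. Hence some $r'$ in $I_1$ or $I_2$, say in $I_1$, has a non-zero image in the one-dimensional space $\Q\ot_RH_1(I)=I/[L,I]$. By Nakayama's lemma $r'$ generates $I$, which is (ii).

In this case $L/I=(L_1/(r'))\am L_2$, so that $I_1=(r')$ and $I_2=0$. Now (\ref{e9}) and (\ref{e10}) give
$$H_p(I)=R\ot_{R_1}H_p(I_1),\qquad p=1,2.$$
The functor $R\ot_{R_1}-$ is exact and faithful, and so the last assertion follows from Proposition \ref{crit}. \fin

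\part{Applications in topology}

We return to a map $g:S^{n+1}\to X$, with class $r\in(L_X)_n$ and cofibre $Y$, and we denote by $I\subset L_X$ the ideal generated by $r$. By \cite[Theorem 6 and \S 24]{FH}, $g$ is rationally inert if and only if $r$ is inert in $L_X$, and then $L_Y=L_X/I$.

\section{Wedges of spheres}

The Lie algebra $L_X$ is profree when $X$ is a wedge of spheres, and more generally when $X$ is a co-H-space \cite[\S 8.1]{FH}.

\begin{Theorem}\label{t3}
Suppose $L_X$ is profree and $r\neq0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $g$ is rationally inert.
\item[(ii)] $r$ is not essentially a square.
\item[(iii)] Each non-zero class in $\pi_{2k}(Y_\Q)$, $k\geq1$, has a non-zero Whitehead square.
\end{enumerate}
If they fail, then $L_Y$ is the semi-direct product $L_X/I\ltimes\LL_Z$ of Theorem \ref{t1}.
\end{Theorem}

\pf By \cite[Propositions 8.4 and 17.1]{FH}, $(L_X,0)$ is a dgl model of $X$, and $(L_X\am\LL_{\Q y},\partial y=r)$ is a dgl model of $Y$. The homology of the latter is $L_Y$, whose brackets correspond to Whitehead products. Apply Theorem \ref{t1}, noting that $L_X/I$ is equal to $L_Y$ in the inert case and is a sub Lie algebra of $L_Y$ in the other. \fin

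\head{Corollary 1.} A rationally non-trivial attachment of a $k$-cell to any wedge of spheres is rationally inert if $4$ does not divide $k$.

\head{Corollary 2.} A rationally non-trivial attachment of a cell to a finite simply connected wedge of spheres is rationally inert if and only if its class in $\pi_*(X)\otimes\Q$ is not a scalar multiple of a Whitehead square.

\head{Example.} Let $X=S^1\vee S^2$. Denote by $\gamma$ a generator of $\pi_1(X)$, and by $\iota\in\pi_2(X)$ the inclusion of $S^2$. Then $L_X$ is profree on elements $t$ and $x$ of degrees $0$ and $1$, and we choose the sign of $t$ so that $\gamma$ acts by $\exp(\operatorname{ad}t)$. The ideal generated by $x$ is profree on the space of elements $\alpha(\operatorname{ad}t)x$, where $\alpha$ is a power series. Hence
$$[\alpha(\operatorname{ad}t)x,\ \beta(\operatorname{ad}t)x]\longmapsto\alpha(\xi)\beta(\eta)+\beta(\xi)\alpha(\eta)$$
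identifies $(L_X)_2$ with the symmetric series in $\Q[[\xi,\eta]]$, and identifies $\operatorname{ad}t$ with multiplication by $\xi+\eta$.

By Theorem \ref{t3}, a $4$-cell attached along a non-zero series $F$ fails to be rationally inert exactly when
$$F=\theta(\xi+\eta)\,\alpha(\xi)\,\alpha(\eta),\qquad\theta(0)\neq0 .$$
If $F(0,0)\neq0$, this forces $\partial_\xi\partial_\eta(\partial_\xi-\partial_\eta)\log F=0$.
\begin{enumerate}
\item[$\bullet$] The class $[\iota,\gamma\iota]$ gives $F=e^\xi+e^\eta=2e^{(\xi+\eta)/2}\cosh\frac{\xi-\eta}2$. The third derivative of $\log\cosh$ is not zero, so this attachment is rationally inert.
\item[$\bullet$] The class $[\iota,\iota]+\gamma[\iota,\iota]$ gives $F=2(1+e^{\xi+\eta})$, so this attachment is not rationally inert. It is not a scalar multiple of a square, since $\partial_\xi\partial_\eta\log F\neq0$. Thus the unit $\theta$ cannot be omitted from Theorem \ref{t1}.
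\end{enumerate}
In both cases the shortest term of $r$ is a non-zero multiple of $[x,x]$.

\section{Wedges of arbitrary spaces}

\begin{Theorem}\label{t4}
Let $X=X_1\vee X_2$, where the $X_i$ are connected and $\pi_{2k}((X_i)_\Q)=0$ for $2\leq2k\leq n+1$. Suppose $r\neq0$.
\begin{enumerate}
\item[(i)] If $I$ has no generator in $L_{X_1}$ or $L_{X_2}$, then $g$ is rationally inert and both maps $\pi_*((X_i)_\Q)\to\pi_*(Y_\Q)$ are injective.
\item[(ii)] If $I$ is generated by $r'\in L_{X_i}$, then $g$ is rationally inert if and only if $r'$ is inert in $L_{X_i}$.
\end{enumerate}
\end{Theorem}

\pf We have $L_X=L_{X_1}\am L_{X_2}$ \cite[Proposition 10.2]{FH}. The factors have no odd elements in degrees $\leq n$, and so $r$ satisfies the hypothesis of Theorem \ref{t2}. \fin

\head{Corollary.} Attach a $2$-cell to $X_1\vee X_2$, where $(X_1)_\Q$ and $(X_2)_\Q$ are aspherical. If $I$ has no generator in either factor, then $Y_\Q$ is aspherical.

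\head{Remarks.} 1. The hypothesis of (i) holds if the projections of $r$ to $L_{X_1}$ and $L_{X_2}$ are both zero, or are both non-zero. Indeed, a non-zero ideal with a generator in one factor has a non-zero image under exactly one of the two projections.

2. Some restriction on the summands is needed in Theorem \ref{t4}, even if squares are excluded. For $X=\mathbb CP^\infty\vee S^3$ the two factors are spanned by elements $x_1$ and $x_2$ of degrees $1$ and $2$, with $[x_1,x_1]=0$. The element $r=[x_1,x_2]$ is annihilated by $x_1$, and so it is not inert. For degree reasons it is not essentially a square, and its ideal has no generator in a factor.

3. We do not know whether Theorems \ref{t3} and \ref{t4} have a common extension to all wedges for which the algebras $\overline{UL_{X_i}}$ have no zero divisors, even after extension of scalars.

\end{document}
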